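# A rank-one proof of Caldero's multiplicativity theorem for quantum flag minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caldero proved that two $q$-commuting elements of the dual canonical basis are multiplicative if one of them lies in the adapted algebra of a quiver orientation. We give an elementary proof that removes one letter of the reduced word at a time. Each step is a calculation with polynomials in a single Chevalley generator. The proof applies to every reduced word and every symmetrizable Kac–Moody algebra.

## 1. Introduction

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra, and let $B^*$ be the dual canonical basis of $A=U_q^-(\mathfrak g)$. Two elements $x,y$ are said to *$q$-commute* if $xy\in q^{\mathbb Z}yx$.

Let $\mathbf i=(i_1,\dots,i_N)$ be a reduced word. Its $k$-th *quantum flag minor* $\Delta_k\in B^*$ is dual to the extremal vector of weight $s_{i_1}\cdots s_{i_k}\varpi_{i_k}$ in $V(\varpi_{i_k})$. The *adapted algebra* $A_{\mathbf i}$ is the subalgebra generated by $\Delta_1,\dots,\Delta_N$.

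**Theorem.** *Let $\mathbf i$ be any reduced word. If $b\in B^*\cap A_{\mathbf i}$ and $b'\in B^*$ $q$-commute, then $bb'\in q^{\mathbb Z}B^*$.*

The main theorem of Caldero [C1] is the case where $\mathfrak g$ is semisimple and $\mathbf i$ is a reduced word for $w_0$ attached to a quiver orientation.

### Previous results

Berenstein and Zelevinsky [BZ] conjectured that the conclusion holds for all $q$-commuting pairs in $B^*$, and Leclerc [Le] disproved this. Reineke [Re] treated small minors in type $A$, and Leclerc, Nazarov and Thibon [LNT] treated pairs of flag minors in type $A$. We know of three routes to Caldero's theorem.

1. **PBW bases and quivers.** Caldero's proof uses PBW bases and their straightening law, Demazure crystals, Littelmann paths, Hall algebras, the Auslander–Reiten formula and the degeneration order. Caldero and Marsh [CM] build on it to treat all reduced words in type $A$.

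2. **Categorification.** For symmetric $\mathfrak g$, Kang, Kashiwara, Kim and Oh [KKKO1, KKKO2] prove the conclusion whenever $b^2\in q^{\mathbb Z}B^*$. Their argument with $R$-matrices is short. It rests, however, on the theory of quiver Hecke algebras and on the geometric theorem identifying their simple modules with $B^*$ [Ro, VV]. That theorem is restricted to symmetric type.

3. **Cluster algebras.** For symmetrizable $\mathfrak g$, Qin [Q2, Theorem 5.6] proves the conclusion when $b,b'$ lie in a quantum unipotent subgroup and $b$ is a cluster monomial. This covers all reduced words in finite type. It rests on his theorem that $B^*$ gives the common triangular basis [Q1], which uses quantum cluster structures, twist automorphisms and tropical properties of mutation. See [FL] for recent work on crystal lattices in the cluster setting.

### What is new

The contribution is the proof, which uses none of this machinery and no result of [C1] or [C2]. Its inputs are the foundational facts stated in Section 2. In finite or symmetric type the statement is known. In the remaining types it extends the statements quoted above for these $b$, since $b'$ need not lie in a quantum unipotent subgroup.

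The idea is to attach to a product $P$ of flag minors a degree function $d$ on $A$ with two roles. The number $d(x)$ gives the exponent with which $P$ commutes with $x$ up to terms of lower degree. It also bounds the pole of $Px$ at $q=0$. If $x\in B^*$ actually $q$-commutes with $P$, these two facts force $q^{d(x)}Px\in B^*$. We construct $d$ inductively, using the substitution $f_i\mapsto f_i+t$.

Several tools are borrowed. The use of bar-invariance in Lemma 1 follows [Re, LNT, C1]. Passing to top coefficients is the string method of [BZ]. The substitution is one step of Feigin's homomorphism (see [BR]). The resulting degree function is analogous to MacLane's augmented valuations [M].

## 2. Standard facts

We use the conventions of [Ka] and [Ki, §§2–3]. The $\mathbb Q(q)$-algebra $A$ is a domain generated by the $f_i$, and is graded by $|f_i|=\alpha_i$. **All elements considered below are homogeneous.** We normalize $(\alpha_i,\alpha_i)\in2\mathbb Z_{>0}$ and put $q_i=q^{(\alpha_i,\alpha_i)/2}$. As usual, $[n]_i=(q_i^n-q_i^{-n})/(q_i-q_i^{-1})$ and $f_i^{(n)}=f_i^n/[n]_i!$.

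Kashiwara's derivations are given by
$$\partial_i f_j=\delta_{ij},\qquad \partial_i(xy)=\partial_i(x)\,y+q^{-(\alpha_i,|x|)}x\,\partial_i(y).$$
His nondegenerate symmetric form satisfies $\langle1,1\rangle=1$ and $\langle f_ix,y\rangle=\langle x,\partial_iy\rangle$. The basis $B^*$ is dual to the canonical basis $B$ for this form.

Other conventions, such as the Hopf pairing of [C1], may reverse products, invert $q$, or twist products by powers of $q$ depending only on weights. None of these changes affects the theorem.

**(F1) Integrality and the bar involution** ([Lu, §§1.2, 14.4], [Ki, §3]). The structure constants of $B^*$ lie in $\mathbb Z[q,q^{-1}]$. The semilinear involution $\sigma$ that fixes $B^*$ and inverts $q$ satisfies
$$\sigma(xy)=q^{(|x|,|y|)}\sigma(y)\sigma(x).$$

**(F2) The crystal lattice** ([Ka, §3, Theorem 4 and §5.1]). Let $L$ be the span of $B^*$ over the ring of rational functions regular at $q=0$. Put $f_i^{\{n\}}=q_i^{\binom n2}f_i^n$. Every $x\in A$ has a unique expansion
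$$x=\sum_{n\ge0}f_i^{\{n\}}x_n,\qquad x_n\in\ker\partial_i .$$
Moreover:

- $x\in L$ if and only if all $x_n$ lie in $L$;
- $x\in B^*+qL$ if and only if one $x_n$ lies in $B^*+qL$ and the others lie in $qL$.

This is the statement that $(L,\ B^*\bmod qL)$ is the crystal basis of $A$. It is usually written with $f_i^{(n)}$, which differs from $f_i^{\{n\}}$ by a factor equal to $1$ at $q=0$.

For $x\neq0$, we call the last nonzero $x_n$ the *top coefficient* of $x$, and $n$ its *index*.

**(F3) Extremal vectors** ([Lu, 14.4.11 and §28.1]). Let $\lambda$ be a dominant weight. For $\gamma\in W\lambda$, the space $V(\lambda)_\gamma$ is a line, spanned by a canonical basis vector $u_\gamma$. If $s_i\gamma=\gamma-a\alpha_i$ with $a\ge0$, then $u_{s_i\gamma}=f_i^{(a)}u_\gamma$, and neither $\gamma+\alpha_i$ nor $s_i\gamma-\alpha_i$ is a weight of $V(\lambda)$.

The element $D_\gamma\in B^*$ dual to $u_\gamma$ is characterized by
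$$xu_\lambda=\langle D_\gamma,x\rangle\,u_\gamma\qquad\text{for }|x|=\lambda-\gamma .$$
By definition, $\Delta_k=D_{s_{i_1}\cdots s_{i_k}\varpi_{i_k}}$.

**(F4) The commutator formula** ([Ka, Lemma 3.4.1], [Ki, §2.2]). Let $\partial_i^*$ be the adjoint of right multiplication by $f_i$. In $U_q(\mathfrak g)$ we have, for $x\in A$,
$$e_ix-xe_i=\frac{\partial_i^*(x)\,k_i-k_i^{-1}\,\partial_i(x)}{q_i-q_i^{-1}},$$
where $k_i$ acts on vectors of weight $\mu$ by $q^{(\alpha_i,\mu)}$.

## 3. Good elements

A *degree function* assigns an integer $d(x)$ to each nonzero homogeneous element, with $d(0)=-\infty$. It vanishes on $\mathbb Q(q)^\times$ and satisfies
$$d(xy)=d(x)+d(y),\qquad d(x+y)\le\max(d(x),d(y)).$$
We write $x\sim y$ if $d(x-y)<d(y)$, that is, if $x$ and $y$ agree up to terms of lower degree.

Put $C=(B^*\cup\{0\})+qL$. Note that $qC\subset C$.

**Definition.** An element $P\in B^*+qL$ is *good* if there is a degree function $d$ on $A$ such that:

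- **(a)** $Px\sim q^{(|x|,|P|)-2d(x)}\,xP$ for all $x\ne0$;
- **(b)** the map $x\mapsto q^{d(x)}Px$, with $0\mapsto0$, preserves $L$ and $C$.

The map in (b) then also preserves $qL$, because $d(qx)=d(x)$. The element $1$ is good, with $d=0$ on all nonzero elements.

**Lemma 1.** *If $P\in B^*$ is good and $q$-commutes with $x\in B^*$, then $q^{d(x)}Px\in B^*$.*

*Proof.* Write $Px=q^mxP$. By (a), $m=(|x|,|P|)-2d(x)$. So $z=q^{d(x)}Px$ satisfies
$$\sigma(z)=q^{(|x|,|P|)-d(x)}xP=z .$$
The coordinates of $z$ in $B^*$ are therefore Laurent polynomials invariant under $q\mapsto q^{-1}$. By (b), $z\in C$, so these coordinates are regular at $0$ and hence constant. Thus $z\in B^*\cup\{0\}$. Finally, $z\neq0$ because $A$ is a domain. ∎

## 4. The induction step

Fix $i$ and abbreviate
$$f=f_i,\quad \partial=\partial_i,\quad \alpha=\alpha_i,\quad h=(\alpha,\alpha)/2,\quad v=q^h,\quad K=\ker\partial .$$

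**Proposition 2.** *If $P\ne0$ $q$-commutes with $f$ and its top coefficient is good, then $P$ is good.*

### The substitution $f\mapsto f+t$

The Leibniz rule shows that $K$ is a subalgebra and that
$$\delta(y):=yf-q^{-(\alpha,|y|)}fy\ \in K\qquad(y\in K).\tag{1}$$
Thus $A=\bigoplus_n f^nK$ is the skew polynomial ring over $K$ defined by (1). In particular, indices add under multiplication, and top coefficients multiply up to a power of $q$.

Adjoin to $A$ a variable $t$ of weight $\alpha$, subject to $xt=q^{-(\alpha,|x|)}tx$ for $x\in A$. In $A[t]=\bigoplus_n t^nA$, the element $f+t$ satisfies the same relations (1) as $f$, with the same $\delta$. Hence
$$\tau:A\to A[t],\qquad \sum_n f^ny_n\mapsto\sum_n(f+t)^ny_n\qquad(y_n\in K)$$
is an algebra homomorphism. It is injective, since setting $t=0$ in $\tau(x)$ recovers $x$.

Now let $P\neq0$ $q$-commute with $f$. Let $p$ be its top coefficient, let $a$ be its index, and put $\ell=(\alpha,|p|)$. Comparing the top coefficients of $Pf$ and $fP$ gives
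$$Pf=q^{-\ell}fP.\tag{2}$$
Write
$$P=v^{\binom a2}\sum_{s=0}^af^{a-s}z_s,\qquad \tau(P)=v^{\binom a2}\sum_{s=0}^at^{a-s}p_s,$$
with $z_s\in K$ and $p_s\in A$, both of weight $|p|+s\alpha$. Then $z_0=p_0=p$. Put $p_{a+1}=0$.

Apply $\tau$ to (2) and compare the coefficients of $t^{a-s}$:
$$p_sf+q^{-\ell}v^{-2s-2}p_{s+1}=q^{-\ell}\bigl(v^{2s-2a}fp_s+p_{s+1}\bigr).$$
Equivalently,
$$(1-v^{-2s-2})\,p_{s+1}=q^{\ell}p_sf-v^{2s-2a}fp_s\qquad(0\le s\le a).\tag{3}$$

This recursion has two immediate consequences. First, setting $t=0$ gives $P=v^{\binom a2}p_a$, so **$P$ is determined by $p$ and $a$**. Second, expanding the powers of $f+t$ shows that $z_s\equiv p_s$ modulo the right ideal $fA$. So (3) gives
$$z_s\equiv\frac{q^{s\ell}}{\prod_{j=1}^s(1-v^{-2j})}\;pf^s\pmod{fA}.\tag{4}$$

### Proof of Proposition 2

Let $d$ be a degree function for which $p$ is good, and put
$$\kappa=\ell+ha .$$
Extend $d$ to $A[t]$ by
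$$d\Bigl(\sum_n t^ny_n\Bigr)=\max_n\bigl(n\kappa+d(y_n)\bigr)\qquad(y_n\in A).$$
This is again a degree function, by the argument of Gauss's lemma: in each of two factors take the term of maximal degree with the highest power of $t$; the product of these terms cannot cancel.

We show that $P$ is good for the degree function
$$d^+=d\circ\tau .$$

**Step 1: $d(f)\le\kappa$ and $\tau(P)\sim v^{\binom a2}t^ap$.**

Put $\epsilon=d(f)$. Property (a) for $p$ gives $pf\sim q^{\ell-2\epsilon}fp$. By (3) and induction on $s$,
$$p_s=c_sf^sp+\bigl(\text{an element of degree}<s\epsilon+d(p)\bigr),$$
where $c_0=1$ and
$$(1-v^{-2s-2})\,c_{s+1}=v^{-2a}\bigl(q^{2(\kappa-\epsilon)}-v^{2s}\bigr)c_s .$$
Since $p_{a+1}=0$, we have $c_{a+1}=0$. Hence $\kappa-\epsilon=hs$ for some $0\le s\le a$, and so $\epsilon\le\kappa$.

For $s\ge1$ we now have $d(p_s)<s\kappa+d(p)$. This is immediate if $\epsilon<\kappa$. If $\epsilon=\kappa$, it holds because $c_s=0$ for all $s\ge1$. Thus $d(t^{a-s}p_s)<d(t^ap)$ for $s\geq1$, as required.

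**Step 2: property (a).**

Put $Z=t^ap$, and first let $X=t^ny$ with $0\ne y\in A$. By (a) for $p$,
$$ZX=q^{-n\ell}t^{a+n}py\ \sim\ q^{-n\ell+(|y|,|p|)-2d(y)}\,t^{a+n}yp
=q^{-n\ell+(|y|,|P|)-2d(y)}\,XZ .$$
Since $(\alpha,|P|)-2\kappa=-\ell$, this says
$$ZX\sim q^{(|X|,|P|)-2d(X)}XZ .$$
Summing over terms of maximal degree extends this relation to every nonzero homogeneous $X\in A[t]$. By Step 1 we may replace $Z$ with $\tau(P)$. Taking $X=\tau(x)$ gives (a) for $P$ and $d^+$.

**Step 3: for $0\ne y\in K\cap L$ and $n\ge0$,**
$$q^{n\kappa+d(y)}\,P\,f^{\{n\}}y\ \equiv\ f^{\{a+n\}}\,q^{d(y)}py\pmod{qL}.\tag{5}$$

Use (2) to move $f^n$ to the left of $P$. Since $q^{\kappa-\ell}=v^a$, the left side of (5) equals
$$v^{\binom{a+n}2}\sum_{s=0}^af^{a+n-s}\,q^{d(y)}z_sy
=\sum_{s=0}^a v^{s(a+n)-\binom{s+1}2}f^{\{a+n-s\}}\,q^{d(y)}z_sy.\tag{6}$$
The term $s=0$ is the right side of (5). We show that the other terms lie in $qL$.

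By (F2), $f^{\{s\}}y\in L$. By Step 1, its degree is at most $s\kappa+d(y)$. Property (b) for $p$ therefore gives
$$q^{s\kappa+d(y)}\,pf^{\{s\}}y\in L,\qquad\text{that is,}\qquad q^{s\ell+d(y)}pf^sy\in v^{-sa-\binom s2}L .$$
Now $z_sy\in K$. So by (4), it is the coefficient of $f^{\{0\}}$ in the expansion (F2) of
$$\frac{q^{s\ell}}{\prod_{j=1}^s(1-v^{-2j})}\,pf^sy .$$
The factor $\prod_{j=1}^s(1-v^{-2j})^{-1}$ is $v^{s(s+1)}$ times a function regular at $q=0$. Hence (F2) gives
$$q^{d(y)}z_sy\in v^{s(s+1)-sa-\binom s2}L .$$
Adding this exponent to the one in (6), we get
$$s(a+n)-\tbinom{s+1}2+s(s+1)-sa-\tbinom s2=s(n+1).$$
So the $s$-th term of (6) lies in $v^{s(n+1)}L$, which is contained in $qL$ for $s\ge1$. This proves (5).

Taking $y=1$ and $n=0$ gives $P\equiv f^{\{a\}}p \pmod{qL}$. Hence $P\in B^*+qL$ by (F2).

**Step 4: property (b).**

Let $0\ne x=\sum_nf^{\{n\}}x_n\in L$, where the sum runs over the nonzero coefficients $x_n\in K\cap L$. We claim that
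$$m_n:=d^+(x)-n\kappa-d(x_n)\ \ge0\qquad\text{for all these }n.$$
Let $r$ be the largest $n$ at which $n\kappa+d(x_n)$ attains its maximum $M$, and consider
$$\tau(x)=\sum_n v^{\binom n2}(f+t)^nx_n .$$
By Step 1, $d(f+t)=\kappa$, so the summands with $n>r$ have degree less than $M$. In the sum of the others, the coefficient of $t^r$ is $v^{\binom r2}x_r$, so that sum has degree at least $M$. Thus $d^+(x)\ge M$, proving the claim.

Multiply (5), for $y=x_n$, by $q^{m_n}$ and sum over $n$:
$$q^{d^+(x)}Px\ \equiv\ \sum_nf^{\{a+n\}}\,w_n\pmod{qL},\qquad w_n=q^{m_n}\,q^{d(x_n)}px_n\in K .$$
By (b) for $p$, every $w_n$ lies in $L$. So the sum lies in $L$ by (F2).

If $x\in C$, then all $x_n$ lie in $C$, and at most one lies outside $qL$. By (b) for $p$, the same is true of the $w_n$. So the sum lies in $C$ by (F2). This proves (b) for $P$. ∎

## 5. Proof of the theorem

We keep the notation of Section 4. The next lemma is well known, and we include its proof for completeness.

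**Lemma 3.** *Let $\gamma\in W\lambda$ satisfy $(\alpha,\gamma)\ge0$. Then $D=D_{s_i\gamma}$ $q$-commutes with $f$, and its top coefficient is $D_\gamma$.*

*Proof.* Write $s_i\gamma=\gamma-a\alpha$. For $x$ of weight $|D|-n\alpha$ we have
$$\langle\partial^nD,x\rangle\,u_{s_i\gamma}=f^nxu_\lambda .$$
By (F3), this gives $\partial^aD=[a]_i!\,D_\gamma$ and $\partial^{a+1}D=0$. Since $\partial(f^{\{n\}}y)=[n]_i\,f^{\{n-1\}}y$ for $y\in K$, the top coefficient of $D$ is $D_\gamma$.

Next let $|x|=|D|+\alpha$. Then $xu_\lambda=0$, because $s_i\gamma-\alpha$ is not a weight. Applying (F4) to $u_\lambda$ gives
$$q^{(\alpha,\lambda)}\,\partial_i^*(x)u_\lambda=q^{(\alpha,\gamma)}\,\partial_i(x)u_\lambda .$$
Hence $q^{(\alpha,\lambda)}\langle Df,x\rangle=q^{(\alpha,\gamma)}\langle fD,x\rangle$ for all such $x$. The form is nondegenerate, so $D$ $q$-commutes with $f$. ∎

*Proof of the Theorem.* We first prove the following claim by induction on the length $N$ of $\mathbf i$.

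> Every product $P$ of flag minors of $\mathbf i$ is a power of $q$ times a good element, and reordering its factors changes $P$ only by a power of $q$.

For $N=0$ the only product is $1$. Let $N>0$ and take $i=i_1$. Since $\mathbf i$ is reduced, each weight $\gamma=s_{i_2}\cdots s_{i_k}\varpi_{i_k}$ satisfies $(\alpha_{i_1},\gamma)\ge0$. By Lemma 3, each $\Delta_k$ $q$-commutes with $f$. Its top coefficient is $1$ if $k=1$, and is a flag minor of $\mathbf i'=(i_2,\dots,i_N)$ otherwise.

Thus $P$ $q$-commutes with $f$, and its top coefficient is, up to a power of $q$, the corresponding product of flag minors of $\mathbf i'$. The first assertion now follows from the induction hypothesis and Proposition 2. By induction again, reordering the factors changes the top coefficient only by a power of $q$, and it does not change the index. By (3), these data determine $P$. This proves the claim.

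If an element of $B^*$ equals $q^m$ times a good element, then $m=0$, since good elements lie in $B^*+qL$. So every $\Delta_k$ is good. By the claim, the $\Delta_k$ pairwise $q$-commute. Lemma 1 and induction on the number of factors now show that every product of the $\Delta_k$ lies in $q^{\mathbb Z}B^*$. (This recovers a result of [C2, Ki].)

These products span $A_{\mathbf i}$. Hence every $b\in B^*\cap A_{\mathbf i}$ is one of them up to a power of $q$, and is therefore good. If $b'\in B^*$ $q$-commutes with $b$, Lemma 1 gives $bb'\in q^{\mathbb Z}B^*$. ∎
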